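\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\op}{o_{\PR}}
\newcommand{\Op}{O_{\PR}}
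\newcommand{\cond}{\stackrel{\mathcal D}{\to}}
\newcommand{\conp}{\stackrel{\PR}{\to}}

\title{Likelihood Ratio Statistics for Covariance Change Points:\\ Sharp Tail Condition, Arbitrary Trimming and Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A change in the covariance matrix of $n$ observations of dimension $p$ can be detected by minimizing a standardized likelihood ratio statistic over the candidate locations. D\"ornemann and Dette found the null limit of this minimum for $p/n\to y>0$, assuming continuous entries with more than eight moments. We prove their limit theorem under the condition $x^4\PR(|\xi|>x)\to0$ on the entries, which is weaker than a finite fourth moment, and show that this condition is necessary for the convergence of the likelihood ratio process. Continuity is not needed, the case $p/n\to0$ is included, and an affine invariant kurtosis estimator removes all assumptions on the population spectrum. For $0<y<1/2$ the scan may be extended to segments of length $p+2$, and the limit is then of Darling--Erd\H os type. Finally, we prove consistency of the invariant test, at the optimal order of signal strength if the fourth moment is finite, and show that the original test can be inconsistent.
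\end{abstract}

\section{Introduction}

Deciding whether a sequence of observations changes its distribution at an unknown time is a classical problem of statistics; see \cite{page} for an early contribution and \cite{CH} for the limit theory in fixed dimension. Tests for a break in the covariance matrix, such as the one of \cite{aue}, were first developed in that framework. If the dimension $p$ is comparable to the sample size $n$, their critical values are no longer valid, and random matrix theory is needed.

In this regime, \cite{RK} combine a pointwise central limit theorem with a Bonferroni correction. \cite{DD} treat all candidate locations jointly. They prove that the process of likelihood ratio test (LRT) statistics has a Gaussian limit, and deduce the null limit of its standardized minimum. Their theorem assumes continuous entries with moments of order larger than eight, a population spectrum bounded away from $0$ and $\infty$, and $p/n\to y>0$. The shortest segment must have length about $nt_0$ with $t_0$ strictly larger than $y$. Conditions for power consistency are left as an open problem. We know of no later improvement of this theorem.

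Related processes are studied by \cite{DD2}, who consider spectral statistics of a growing sample, and by \cite{BCLQ}, who monitor Fisher matrices online under $4+\delta$ moments. Joint fluctuations of overlapping Wishart matrices are described by \cite{DP}. For a single determinant, much weaker assumptions are known to suffice. The logarithmic law for square matrices \citep{girko,NV} was proved under four moments by \cite{BPZ}, and \cite{LSSX} recently located its thresholds below the fourth moment. For correlation matrices we refer to \cite{HP} and \cite{LLXZ}. These results give no uniformity in a split point. The tail condition that appears below is known to characterize Tracy--Widom universality \citep{LY,DY}. Our contributions are as follows.

\begin{itemize}
\item We identify the exact tail condition. For $0<y<t_0$, the LRT process has the Gaussian limit of \cite{DD} if and only if $x^4\PR(|\xi|>x)\to0$. The fourth moment may be infinite and the entries may be discrete. The limit theorem extends to $y=0$.
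\item We remove the restriction $t_0>y$. For $0<y<1/2$ all segments of length at least $p+2$ may be scanned. At the boundary $t_0=y$ the limit is a Gumbel law.
\item We construct an affine invariant estimator of the kurtosis. With it, the null distribution of the statistic does not depend on the covariance matrix for any $n$.
\item We give an explicit condition for power consistency of the invariant test, without restrictions on the two covariance matrices. We also exhibit strong alternatives against which the power of the original test tends to zero.
\end{itemize}

Section \ref{s2} contains the results under the null hypothesis, and Section \ref{s3} treats calibration and power. Section \ref{s4} lists what remains open. The proofs are given in Section \ref{s5} and the supplementary material.

\section{Change point analysis by a sequential LRT process}\label{s2}

Let $\bX=(x_{ij})$ be a $p\times n$ matrix with columns $\bx_j$, whose entries are independent copies of a random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. We observe $\by_j=\mathbf m_j+\Sig_j^{1/2}\bx_j$, where the $\Sig_j$ are positive definite and may depend on $n$. Under $H_0$ the pair $(\mathbf m_j,\Sig_j)$ does not depend on $j$. Under $H_1$ it is constant on $j\le k^\star$ and on $j>k^\star$, and $\Sig_1\ne\Sig_n$.

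Let $\hat\Sig_{a:b}$ be the centered sample covariance matrix of $\by_a,\dots,\by_b$, with divisor $b-a$. Following \cite{DD}, put $g(k)=-(k-p-\frac32)\log(1-\frac p{k-1})$ and
\begin{align*}
2\log\Lambda_{n,k}&=k\log\det\hat\Sig_{1:k}+(n-k)\log\det\hat\Sig_{(k+1):n}-n\log\det\hat\Sig_{1:n},\\
\mu_{n,k}(\varkappa)&=kg(k)+(n-k)g(n-k)-ng(n)-(\varkappa-3)p/2,\\
\sigma_{n,k}^2&=2\log\Big(1-\frac pn\Big)-2\frac{k^2}{n^2}\log\Big(1-\frac pk\Big)-2\frac{(n-k)^2}{n^2}\log\Big(1-\frac p{n-k}\Big).
\end{align*}
Here $\varkappa$ stands for an estimate of the kurtosis. Given a minimal segment length $k_0$, the test statistic is
\[
M_n(\varkappa)=\min_{k_0\le k\le n-k_0}\frac{2\log\Lambda_{n,k}-\mu_{n,k}(\varkappa)}{n\sigma_{n,k}} .
\]
It is defined if the sample covariance matrices are nonsingular. In all results below this event has probability tending to one.

Since $\E\xi^4$ may be infinite, the quantity to be estimated is
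\[
\kappa_n=\E\big[\xi^4\,1\{|\xi|\le(np)^{1/4}\}\big].
\]
We use the following assumptions.
\begin{enumerate}[label=(A-\arabic*)]
\item\label{A1} $p\to\infty$, $k_0\ge p+2$, $k_0/n\to t_0\in(0,1/2)$ and $p/n\to y\in[0,t_0]$.
\item\label{A2} $x^4\PR(|\xi|>x)\to0$ as $x\to\infty$. If $y=0$, we also require $\kappa_n^2/p\to0$.
\item\label{A3} The eigenvalues of $\Sig_1$ are bounded away from $0$ and $\infty$.
\end{enumerate}
The tail condition implies $\kappa_n=o(\log n)$. Hence the second part of \ref{A2} holds if $\E\xi^4<\infty$ or $p\ge\log^2n$. Assumption \ref{A3} is needed only for the kurtosis estimator of \cite{DD}, which we now recall.

For a sample $\bw=(\bw_1,\dots,\bw_N)$ with mean $\bar\bw$ and sample covariance matrix $\hat\Sig_\bw$, let $\hat\nu(\bw)$ be the sample variance of the numbers $|\bw_j-\bar\bw|^2$, and let $\hat\tau(\bw)=\tr\hat\Sig_\bw^2-N^{-1}(\tr\hat\Sig_\bw)^2$. Building on \cite{LBA}, they use
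\[
\hat\kappa_n=\max\Big\{3+\frac{\hat\nu(\by)-2\hat\tau(\by)}{\hat\omega},1\Big\},\qquad
\hat\omega=\sum_{i=1}^p\Big\{\frac{n-1}n(\hat\Sig_{1:n})_{ii}\Big\}^2 .
\]
To obtain an invariant estimator, we whiten the data first. Let $h=\lfloor n/2\rfloor$, $h_1=\lfloor(h+p)/2\rfloor$ and
\[
\bw_j=\Big(\frac{h_1-1}{h_1-p}\hat\Sig_{1:h_1}\Big)^{-1/2}\by_{h_1+j}\quad(1\le j\le h-h_1),\qquad
\tilde\kappa^{(1)}=3+\frac{\hat\nu(\bw)-2\hat\tau(\bw)}p ,
\]
with $\tilde\kappa^{(1)}=\infty$ if $\hat\Sig_{1:h_1}$ is singular. Compute $\tilde\kappa^{(2)}$ in the same way from the last $h$ observations, and put $\tilde\kappa_n=\min\{\tilde\kappa^{(1)},\tilde\kappa^{(2)}\}$. We take the minimum because under $H_1$ one of the two halves contains no change.

\begin{proposition}\label{pk}
Assume \ref{A1}, \ref{A2} and $H_0$. Then $\tilde\kappa^{(1)}$, $\tilde\kappa^{(2)}$ and $\tilde\kappa_n$ are equal to $\kappa_n+\op(1)$. Under the additional assumption \ref{A3}, so is $\hat\kappa_n$.
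\end{proposition}

Let $\phi(x)=-2\{\log(1-yx)+yx\}/y^2$ for $y>0$, and $\phi(x)=x^2$ for $y=0$. For $y<t_0$, let $Z$ be the continuous centered Gaussian process on $[t_0,1-t_0]$ with covariance
\begin{equation}\label{kernel}
\gamma(s,t)=st\,\phi\Big(\frac1t\Big)+(1-s)t\,\phi\Big(\frac{t-s}{(1-s)t}\Big)+(1-s)(1-t)\,\phi\Big(\frac1{1-s}\Big)-\phi(1),\quad s\le t .
\end{equation}

\begin{theorem}\label{t1}
Assume $H_0$ and \ref{A1} with $y<t_0$.
\begin{enumerate}[label=(\alph*)]
\item If \ref{A2} holds and $\varkappa_n=\kappa_n+\op(1)$, then
\begin{gather}
Z_n(t):=\frac{2\log\Lambda_{n,\lfloor nt\rfloor}-\mu_{n,\lfloor nt\rfloor}(\varkappa_n)}p\cond Z(t)\quad\text{in }\ell^\infty([t_0,1-t_0]),\label{proc}\\
M_n(\varkappa_n)\cond\min_{t\in[t_0,1-t_0]}\frac{Z(t)}{\sqrt{\gamma(t,t)}} .\label{min}
\end{gather}
In particular, this holds for $\tilde\kappa_n$ with arbitrary $\Sig_1$, and for $\hat\kappa_n$ under \ref{A3}.
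\item Suppose that $y>0$ and that \ref{A2} fails. Then \eqref{proc} fails for every sequence of random variables $\varkappa_n$. Moreover, \eqref{min} fails for $\varkappa_n=\tilde\kappa_n$ and for every deterministic sequence $\varkappa_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $y>0$, the kernel $y^2\gamma$ is that of \cite{DD}, so part (a) with $\hat\kappa_n$ contains their Theorem 1. For standardized $t_\nu$-distributed entries, their theorem requires $\nu>8$, whereas \eqref{proc} holds exactly when $\nu>4$. For $y=0$ we have $\gamma(s,t)=s(1-t)/\{t(1-s)\}$, so $Z$ is an Ornstein--Uhlenbeck process in the time $\log\{t/(1-t)\}$.
\end{remark}

The remaining case $y=t_0$ includes $k_0=p+2$, the smallest value for which $\mu_{n,k_0}$ is defined. Put
\[
d_n=\log\log\frac p{k_0-p},\qquad A_n=\sqrt{2\log d_n},\qquad B_n=2\log d_n+\tfrac12\log\log d_n-\tfrac12\log\pi .
\]

\begin{theorem}\label{t2}
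Assume $H_0$, \ref{A1} with $y=t_0$, and \ref{A2}. If $\varkappa_n=\kappa_n+\op(1)$, then
\[
\PR\big(-A_nM_n(\varkappa_n)-B_n\le x\big)\to\exp(-e^{-x}),\qquad x\in\R .
\]
\end{theorem}

\section{Properties of the test}\label{s3}

\noindent\textbf{Calibration.} The normalization in Theorem \ref{t2} involves a triple logarithm, so the Gumbel law is unlikely to be accurate at realistic sample sizes. Invariance offers a calibration that is valid in both regimes. Let $M_n^G$ denote $M_n(\tilde\kappa_n)$ computed from standard normal data. Its $\alpha$-quantile $q_{n,\alpha}$ depends only on $(n,p,k_0)$ and can be simulated. We reject $H_0$ if
\begin{equation}\label{test}
M_n(\tilde\kappa_n)<q_{n,\alpha}.
\end{equation}
For normal data this test has level $\alpha$ for every $n$.

\begin{corollary}\label{c1}
Under $H_0$, \ref{A1} and \ref{A2}, we have $\sup_x|\PR(M_n(\tilde\kappa_n)\le x)-\PR(M_n^G\le x)|\to0$, and the rejection probability of \eqref{test} tends to $\alpha$.
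\end{corollary}

\noindent\textbf{Power.} Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\Sig_1^{-1}\Sig_n$ and
\[
\Delta_n=\sum_{i=1}^p\min\{\log^2\lambda_i,|\log\lambda_i|\}.
\]

\begin{theorem}\label{t3}
Assume \ref{A1} with $y>0$, \ref{A2}, and $H_1$ with $k_0\le k^\star\le n-k_0$ and $k^\star/n\to t^\star\in(y,1-y)$. There is a constant $c>0$, depending only on $y$ and $t^\star$, such that
\[
M_n(\tilde\kappa_n)\le-c\Delta_n+\Op(\kappa_n).
\]
Hence the power of \eqref{test} tends to one if $\Delta_n/\kappa_n\to\infty$ and, in the case $y=t_0$, also $\Delta_n/A_n\to\infty$.
\end{theorem}

For $\E\xi^4<\infty$ and $y<t_0$, the condition is simply $\sum_i\log^2\lambda_i\to\infty$. The two matrices need not commute or have bounded spectra. This order is optimal. By the lower bound of \cite{CM}, there is $b>0$ such that no level-$\alpha$ test is uniformly consistent over $\{\Delta_n\ge b\}$, even for normal data with known $k^\star$ and $\Sig_1$. For an earlier power analysis of the two-sample LRT through Fisher matrices, see \cite{ZBY}.

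\medskip\noindent\textbf{The choice of the kurtosis estimator.} Theorem \ref{t3} is false for $\hat\kappa_n$. A change in the trace inflates this estimator, which can outweigh the signal.

\begin{proposition}\label{pc}
Assume \ref{A1} with $0<y<t_0$, and let $\xi$ be normal and $k^\star=\lfloor n/2\rfloor$. There are $\Sig_1,\Sig_n$ with spectra bounded away from $0$ and $\infty$ such that $\Delta_n$ is of order $p$ and $M_n(\hat\kappa_n)\conp+\infty$.
\end{proposition}

\section{Future directions}\label{s4}

We do not treat $y=1/2$, nor the case in which both $p/n$ and $k_0/n$ tend to zero. Necessity of \ref{A2} is proved only in the situations of Theorem \ref{t1}(b). These include the process centered with $\hat\kappa_n$, but not the single variable $M_n(\hat\kappa_n)$. In Theorem \ref{t2} the variance diverges, and the results of \cite{LSSX} suggest that slightly heavier tails may be admissible there. The estimation of $k^\star$ and the finite-sample cost of the sample splitting in $\tilde\kappa_n$ also remain to be studied.

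\section{Proofs of main results}\label{s5}

The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive constants that do not depend on $n$ or on the running indices. The letter $L$ denotes a fixed power of $\log n$, which may change from line to line. We write $\|\cdot\|_q$ for the norm of $L^q(\PR)$ and $[k]=\{1,\dots,k\}$.

\subsection{A uniform expansion of the log-determinant}\label{s51}

Assume \ref{A2} and put $b=(np)^{1/4}$. Then $np\,\PR(|\xi|>b)\to0$, so we may truncate all entries at $b$. Integrating the tail shows that $\E|\xi|^3<\infty$, and that the truncated variable has mean $o(b^{-3})$, variance $1+o(b^{-2})$ and absolute moments $o(b^{q-4})$ of order $q>4$. Standardizing it only changes the vectors $\mathbf m_j$ and multiplies all $\Sig_j$ by a common factor. Thus we may let the law of $\xi$ depend on $n$, and assume that it is standardized with
\begin{equation}\label{mom}
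\E|\xi|^3\lesssim1,\qquad\kappa:=\E\xi^4=\kappa_n+o(1),\qquad\E\xi^6=o(n),\qquad\E\xi^8=o(np).
\end{equation}
In particular, $1\le\kappa\lesssim\log n$ and $\kappa^2=o(p)$. For the moment we also assume that $\xi$ has a density; Remark \ref{rd} removes this assumption.

We use Girko's method of perpendiculars and split quadratic forms into diagonal and off-diagonal parts, as in \cite{girko} and \cite{BPZ}. Let $\bb_1,\dots,\bb_p\in\R^n$ be the rows of $\bX$, and let $\E_i$ denote expectation given $\bb_1,\dots,\bb_{i-1}$. For $I\subset[n]$ with $|I|>p$, put $\bS_I=\sum_{j\in I}(\bx_j-\bar\bx_I)(\bx_j-\bar\bx_I)^\top$. Let $\bP_{i,I}$ be the orthogonal projection onto the vectors that are supported in $I$ and orthogonal to $\mathbf 1,\bb_1,\dots,\bb_{i-1}$. It has rank $|I|-i$, increases with $I$ and decreases with $i$. The Gram--Schmidt procedure gives
\begin{equation}\label{gs}
\det\bS_I=\prod_{i=1}^pF_{i,I},\qquad F_{i,I}=\bb_i^\top\bP_{i,I}\bb_i .
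\end{equation}
Put $\bQ_{i,I}=\bP_{i,I}/(|I|-i)$ and define $\delta_{i,I}\in\R^n$ by $\delta_{i,I}(j)=(\bQ_{i,I})_{jj}-1\{j\in I\}/|I|$. Then $F_{i,I}/(|I|-i)=1+U_{i,I}+D_{i,I}+V_{i,I}$, where
\[
U_{i,I}=\frac1{|I|}\sum_{j\in I}(x_{ij}^2-1),\quad D_{i,I}=\sum_j\delta_{i,I}(j)(x_{ij}^2-1),\quad V_{i,I}=\sum_{j\ne l}(\bQ_{i,I})_{jl}x_{ij}x_{il}.
\]
Let $N_I=\sum_{i\le p}V_{i,I}$. We abbreviate the index $[k]$ by $k$.

The terms $\sum_iU_{i,I}$ cancel exactly in the LRT, and the terms $D_{i,I}$ are negligible. The remaining term $N_I$ contains no squared entries, so three moments of $\xi$ suffice for its tightness. The next two theorems make this precise. They are proved in Sections \ref{sa2} and \ref{sa3}.

\begin{theorem}\label{t4}
Let $k_1\ge p+2$ and $k_1\gtrsim n$. Define $R_k$ by
\[
\log\det\frac{\bS_k}{k-1}=g(k)-p-\frac{(\kappa-3)p}{2k}+\sum_{i=1}^pU_{i,k}+N_k+R_k .
\]
Then $\max_{k_1\le k\le n}|R_k|=\Op(\log\log n)$. If $k_1-p\ge\sqrt n$, this maximum is $\op(p/n)$.
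\end{theorem}

\begin{theorem}\label{t5}
Consider finitely many intervals $I\subset[n]$ whose endpoints divided by $n$ converge, with $\lim|I|/n>y$. The variables $(n/p)N_I$ converge jointly to a centered normal vector with covariances $\phi\big(\lim n|I\cap J|/(|I||J|)\big)$. For $t_1>y$, the process $(n/p)N_{\lfloor nt\rfloor}$ is asymptotically equicontinuous on $[t_1,1]$.
\end{theorem}

\begin{remark}\label{rd}
The density can be removed by smoothing, as in \cite{NV}. Add independent $\mathcal N(0,\varepsilon_n^2)$ variables to the entries and standardize. Choose $\varepsilon_n$ so small that \eqref{mom} persists and that, with probability at least $1-1/n$, every $\det\bS_I$ changes by less than $e^{-n}$. By \eqref{gs} and Lemma \ref{l3}, the smoothed determinants of all relevant segments exceed $1$ with probability tending to one. On this event the two sets of log-determinants differ by $O(e^{-n})$.
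\end{remark}

By time reversal, both theorems also apply to the segments $\{k+1,\dots,n\}$, which we mark by a prime. Under $H_0$, the matrix $\Sig_1$ and the $U$-terms cancel, and therefore
\begin{equation}\label{rep}
\frac{2\log\Lambda_{n,k}-\mu_{n,k}(\varkappa_n)}n=\frac kn(N_k+R_k)+\frac{n-k}n(N_k'+R_k')-N_n-R_n+\frac{(\varkappa_n-\kappa)p}{2n}.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}[Proof of part (a)]
By \eqref{rep} and Theorems \ref{t4} and \ref{t5}, $Z_n$ converges to a continuous Gaussian process on every compact subinterval of $(y,1-y)$. Let $s\le t$. The pairs $([0,s],[0,t])$, $((s,1],[0,t])$ and $((s,1],(t,1])$ give the first three terms of \eqref{kernel}. The disjoint pair gives zero, and the five pairs that involve $[0,1]$ give $-\phi(1)$ in total. This proves \eqref{proc}.

Next, $(n\sigma_{n,k}/p)^2$ equals $\gamma(k/n,k/n)$ with $y$ replaced by $p/n$, and
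\begin{equation}\label{varlow}
\gamma(t,t)=2\sum_{m\ge2}\frac{y^{m-2}}m\big\{t^{2-m}+(1-t)^{2-m}-1\big\}\ge1 .
\end{equation}
Hence \eqref{min} follows from the continuous mapping theorem. The argument applies to any range of $k$ whose endpoints are $nt_0+o(n)$ and $n(1-t_0)+o(n)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Here $\xi$ is the original variable. We show that one large entry produces a lower tail that is too heavy for the claimed limit. There are $a>0$ and $x_l\to\infty$ with $\PR(|\xi|>x_l)\ge ax_l^{-4}$. Fix a large $K$ and consider the subsequence $n=\lfloor x_l^2/K^2\rfloor$. Along it, $\PR(|\xi|>K\sqrt n)\gtrsim K^{-4}n^{-2}$. No constant below depends on $K$.

Let $J=[k_0\wedge\lfloor nt_0\rfloor]$ and choose $(i,j)$ uniformly from $[p]\times J$. Form $\bX'$ by replacing $x_{ij}$ with an independent variable $\xi'$ that has the law of $\xi$ given $|\xi|>K\sqrt n$. The law of $\bX'$ has density $\mathcal N/\E\mathcal N$ with respect to that of $\bX$, where $\mathcal N$ counts the entries in $[p]\times J$ of modulus larger than $K\sqrt n$. Since $\mathcal N$ is binomial with mean at least $cK^{-4}$, the Cauchy--Schwarz inequality gives
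\begin{equation}\label{plant}
\PR(\bX'\in E)\le CK^2\,\PR(\bX\in E)^{1/2}\quad\text{for all Borel sets }E .
\end{equation}

Let $\bP_I^{(i)}$ project onto the vectors that are supported in $I$ and orthogonal to $\mathbf 1$ and to all rows except $\bb_i$. Its rank is at least $|I|-p$, and $\det\bS_I$ is the product of $|\bP_I^{(i)}\bb_i|^2$ and a factor that does not involve $\bb_i$. Let $\mathcal G$ be the event that all sample covariance matrices used for $\bX$ are nonsingular and
\[
|\bb_i|^2\le2n,\qquad|\bP_J^{(i)}\bb_i|^2\ge cn,\qquad\tilde\kappa^{(2)}\le\tilde\kappa^{(1)},\qquad(\bP_J^{(i)})_{jj}\ge c .
\]
Nonsingularity and the first two inequalities hold with probability tending to one, by Lemma \ref{l1} and the law of large numbers. The third has probability at least $1/2$ by symmetry. Given $\bX$ and $i$, the fourth has probability at least $c$, because the diagonal entries lie in $[0,1]$ and their sum is at least $|J|-p\gtrsim n$. Thus $\PR(\mathcal G)\ge c$ for large $n$.

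On $\mathcal G$, for large $K$ and all $I\supset J$, monotonicity in $I$ gives $cn\le|\bP_I^{(i)}\bb_i|^2\le2n$ and
\[
\sqrt c\,|\xi'|-\sqrt{2n}\le|\bP_I^{(i)}\bb_i'|\le|\xi'|+\sqrt{2n}.
\]
So $\log\det\bS_I$ increases by $\log u+O(1)$, where $u=\xi'^2/n\ge K^2$. Consequently, $(2/n)\log\Lambda_{n,k}$ changes by $-(1-k/n)\log u+O(1)$, uniformly in $k$.

Let $\Psi$ be one of three functionals: the increment $Z_n(t_0)-Z_n(1-t_0)$, which does not involve $\varkappa_n$; the statistic $M_n(\varkappa_n)$ with deterministic $\varkappa_n$; or $M_n(\tilde\kappa_n)$. On $\mathcal G$ the replacement cannot increase $\tilde\kappa_n$, since it leaves $\tilde\kappa^{(2)}$ unchanged, and $M_n(\varkappa)$ is increasing in $\varkappa$. As $\sigma_{n,k}\asymp1$, in each case $\Psi(\bX')\le\Psi(\bX)-2c_1\log K$ on $\mathcal G$, for some $c_1>0$ and all large $K$.

Suppose that $\Psi(\bX)$ had the claimed limit. By tightness, $\liminf\PR(\Psi(\bX')\le-c_1\log K)\ge c$ for large $K$. The limit has Gaussian tails by Borell's inequality, so \eqref{plant} bounds the same quantity by $CK^2\exp(-c\log^2K)$. For large $K$ this is a contradiction.
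\end{proof}

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\mathcal T_k$ be the quotient minimized in $M_n(\varkappa_n)$. Fix $\varepsilon\in(0,1/e)$ with $(1+\varepsilon)y<1/2$. By the proof of Theorem \ref{t1}(a), $\mathcal T_k=\Op(1)$ uniformly over $k\wedge(n-k)\ge(1+\varepsilon)p$. We consider the left end,
\[
k=p+m,\qquad k_0-p\le m\le\varepsilon p,\qquad w_m=2\log(p/m),\qquad w_*=w_{k_0-p}\to\infty .
\]
All $\Op$-terms in this proof are uniform in $m$.

\emph{Step 1: reduction to one martingale.} We have $(n\sigma_{n,k}/k)^2=w_m+O(1)$, and this quantity is bounded below by \eqref{varlow}. Apply Theorem \ref{t4} with $k_1=p+\lceil\sqrt n\rceil$ and with $k_1=p+2$. Since $w_m\gtrsim\log n$ for $m<\sqrt n$, the right side of \eqref{rep} equals $(k/n)N_k+\Op(w_m^{2/5})$.

Put $Y_m=\sum_{i\le p-m}V_{i,p+2}$. By \eqref{burk} and Lemma \ref{l4}(a),
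\[
\|N_{p+m}-Y_m\|_3^2\lesssim\sum_{i\le p-m}\Big(\frac1{p+2-i}-\frac1{p+m-i}\Big)+\sum_{p-m<i\le p}\frac1{p+m-i}\lesssim1 .
\]
On a block $\{m:l\le w_m<l+1\}$, the index $m$ varies by a bounded factor. So the oscillations of $N_{p+m}$ and $Y_m$ on the block are bounded in $L^3$, by \eqref{osc} and Doob's inequality. Hence the maximum of $|N_{p+m}-Y_m|$ over the block exceeds $Kl^{2/5}$ with probability at most $CK^{-3}l^{-6/5}$. Summing over $l$ gives $N_{p+m}=Y_m+\Op(w_m^{2/5})$.

\emph{Step 2: embedding.} By the Skorokhod embedding \citep[Theorem A.1]{HH}, the partial sums of $(V_{i,p+2})_i$ have the same joint law as $(W(\tau_1+\dots+\tau_i))_i$, where $W$ is a Brownian motion. The conditional mean of $\tau_i$ is the conditional variance of the $i$th increment given the previous ones, and $\E\tau_i^{3/2}\lesssim\E|V_{i,p+2}|^3\lesssim(p+2-i)^{-3/2}$. These bounds have a bounded sum. By the von Bahr--Esseen and Doob inequalities, the partial sums of the conditionally centered $\tau_i$ are therefore $\Op(1)$. Using \eqref{cv} and Lemma \ref{l2}, we obtain
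\[
\sum_{i\le p-m}\tau_i=2\sum_{i\le p-m}\Big(\frac1{p+2-i}-\frac1{p+2}\Big)+\Op(1)=w_m+\Op(1).
\]
For fixed $K$, the oscillation of $W$ within distance $K$ of $w$ is almost surely $O(w^{2/5})$, uniformly in $w\ge1$. So $(Y_m)_m$ has the law of $(W(w_m)+\Op(w_m^{2/5}))_m$. In particular $Y_m=\Op(w_m)$, and Step 1 yields
\[
\mathcal T_{p+m}=Y_m/\sqrt{w_m}+\Op(w_m^{-1/10}).
\]

\emph{Step 3: the extreme value limit.} Note that $\log w_*=d_n+\log2$. The theorem of \cite{DE}, in its form for Brownian motion, states that
\[
\PR\Big(A_n\sup_{1\le w\le w_*}\frac{W(w)}{\sqrt w}-B_n\le x\Big)\to\exp(-e^{-x}/2).
\]
By the law of the iterated logarithm, the range $w\le d_n$ contributes only $\op(A_n)$, both to this supremum and to $\max_m|\mathcal T_{p+m}|$. On the range $w>d_n$, the errors above are $\Op(d_n^{-1/10})=\op(1/A_n)$. The same bound holds for the discretization error, as consecutive $w_m$ differ by less than $1$.

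Thus the maximum of $-\mathcal T_{p+m}$ equals $\max_{w_m>d_n}(-Y_m/\sqrt{w_m})+\op(1/A_n)$, and after normalization it has the limit law $\exp(-e^{-x}/2)$. The variables $Y_m$ depend only on the first $p+2$ columns. Their analogues for the right end depend only on the last $p+2$ columns, and are independent of them. The two limit distribution functions therefore multiply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorems \ref{t1} and \ref{t2}, the two statistics have the same limit under the same normalization. The limit distribution function is continuous; for \eqref{min} see \cite{ylv}. P\'olya's theorem gives both assertions.
\end{proof}

\subsection{Proofs of Theorem \ref{t3} and Proposition \ref{pc}}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume \eqref{mom}. Let $n_1=k^\star$, $n_2=n-k^\star$, $t=n_1/n$, $\bA_1=\Sig_1^{1/2}$ and $\bA_2=\Sig_n^{1/2}$. For the segments $a=1,2$, let $\bS^{(a)}$ be the matrix $\bS_I$, and let $\bG_a=\sum_{j\in I}\bx_j\bx_j^\top$ be its uncentered version. By Theorems \ref{t4} and \ref{t5}, \eqref{stir} and Remark \ref{rd},
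\begin{equation}\label{seg}
\log\det\bS^{(a)}=\sum_{i\le p}\log(n_a-i)+\Op(\kappa).
\end{equation}
Put $\Theta=t\log\det\Sig_1+(1-t)\log\det\Sig_n$. We shall prove
\begin{equation}\label{goal}
\log\det\{(n-1)\hat\Sig_{1:n}\}\ge\sum_{i\le p}\log(n-i)+\Theta+c\Delta_n-\Op(\kappa).
\end{equation}
One half of the sample contains no change, so $\tilde\kappa_n\le\kappa+\op(1)$ by Proposition \ref{pk}. Together with \eqref{seg}, \eqref{goal} and \eqref{stir}, this gives $\{2\log\Lambda_{n,k^\star}-\mu_{n,k^\star}(\tilde\kappa_n)\}/n\le-c\Delta_n+\Op(\kappa)$. The theorem follows, because $\sigma_{n,k^\star}\asymp1$ and $q_{n,\alpha}$ is $O(1)$ for $y<t_0$ and $O(A_n)$ for $y=t_0$.

\emph{Step 1: removing the means.} Let $\mathbf H=\sum_a\bA_a\bS^{(a)}\bA_a$ and $\bG=\sum_a\bA_a\bG_a\bA_a$. Then $(n-1)\hat\Sig_{1:n}\succeq\mathbf H$ and $\bA_a\bG^{-1}\bA_a\preceq\bA_a\mathbf H^{-1}\bA_a\preceq(\bS^{(a)})^{-1}$. Moreover, $\bG-\mathbf H=\sum_an_a\bA_a\bar\bx_a\bar\bx_a^\top\bA_a$, where $\bar\bx_a$ is the mean of the $\bx_j$ in segment $a$. The matrix determinant lemma gives
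\[
\frac{\det\bG}{\det\mathbf H}\le\prod_a\big\{1+n_a\bar\bx_a^\top(\bS^{(a)})^{-1}\bar\bx_a\big\}=\prod_a\frac{\det\bG_a}{\det\bS^{(a)}}.
\]
By the Cauchy--Binet formula, $\E\det\bG_a=n_a!/(n_a-p)!\asymp\prod_{i\le p}(n_a-i)$. Markov's inequality and \eqref{seg} bound the logarithm of the right side by $\Op(\kappa)$. So it suffices to prove \eqref{goal} for $\log\det\bG$.

\emph{Step 2: comparison with normal entries.} Let $\mathcal E$ be the event that all diagonal entries of $(\bS^{(a)})^{-1}$ are at most $2/(n_a-p)$, for $a=1,2$. These entries are the numbers $|\bP_I^{(i)}\bb_i|^{-2}$, so $\PR(\mathcal E)\to1$ by Lemma \ref{l1}. On $\mathcal E$, Markov's inequality shows that the law $\mathcal N(0,\bG^{-1})$ gives mass at least $1/2$ to the deterministic set
\[
\mathcal Z=\Big\{\bz\in\R^p:\sum_i(\bA_a\bz)_i^4\le C/n\text{ for }a=1,2\Big\},
\]
if $C$ is large. Hence
\begin{equation}\label{gint}
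\E\big[(\det\bG)^{-1/2}1_{\mathcal E}\big]\le2(2\pi)^{-p/2}\int_{\mathcal Z}\prod_a\big\{\E f(\bz^\top\bA_a\bx_1)\big\}^{n_a}d\bz,\qquad f(x)=e^{-x^2/2}.
\end{equation}
Let $\mathbf v=\bA_a\bz$ with $\bz\in\mathcal Z$, so that $\sum v_i^4\lesssim1/n$ and $|\mathbf v|\lesssim1$. Replacing the entries of $\bx_1$ by normal variables one at a time gives
\[
\E f(\mathbf v^\top\bx_1)=(1+|\mathbf v|^2)^{-1/2}+\frac{\E\xi^3}6\sum_iv_i^3\,\E f'''(\zeta_i)+O(\kappa/n),
\]
where $\zeta_i$ is the hybrid sum without its $i$th term. Since $f'''$ is odd, a second replacement shows that $|\E f'''(\zeta_i)|\lesssim\sum_l|v_l|^3$. Also $(\sum|v_l|^3)^2\le|\mathbf v|^2\sum v_l^4\lesssim1/n$. Therefore $\E f(\mathbf v^\top\bx_1)\le(1+|\mathbf v|^2)^{-1/2}e^{C\kappa/n}$.

Now write $(1+x)^{-n_a/2}=\E e^{-x\chi_a/2}$ with independent $\chi_a\sim\chi^2_{n_a}$, and integrate over all of $\R^p$. The right side of \eqref{gint} is at most
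\begin{equation}\label{beta}
2e^{C\kappa}\,\E\det(\chi_1\Sig_1+\chi_2\Sig_n)^{-1/2}=2e^{C\kappa}\,\E(\chi_n^2)^{-p/2}\;\E\det\{\beta\Sig_1+(1-\beta)\Sig_n\}^{-1/2},
\end{equation}
where $\beta\sim\mathrm{Beta}(n_1/2,n_2/2)$. By Stirling's formula, $\E(\chi_n^2)^{-p/2}\asymp\prod_{i\le p}(n-i)^{-1/2}$.

\emph{Step 3: the signal.} Let $\psi(x)=\log\{t+(1-t)e^x\}-(1-t)x$. This function is convex, with $c\min(x^2,|x|)\le\psi(x)\le x^2$. Define $\zeta$ by $\beta=t/\{t+(1-t)e^\zeta\}$. The density of $\zeta$ is proportional to $e^{-n\psi/2}$, and
\[
\log\det\{\beta\Sig_1+(1-\beta)\Sig_n\}=\Theta+\sum_i\{\psi(\zeta+\log\lambda_i)-\psi(\zeta)\}\ge\Theta+c\Delta_n-2p\psi(\zeta).
\]
The inequality holds because $|\zeta|$ or $|\zeta+\log\lambda_i|$ is at least $|\log\lambda_i|/2$. Since $y<1/2$, we have $\E e^{p\psi(\zeta)}=\int e^{-(n/2-p)\psi}/\int e^{-n\psi/2}\lesssim1$. So the last factor of \eqref{beta} is at most $Ce^{-(\Theta+c\Delta_n)/2}$. Markov's inequality now gives \eqref{goal} for $\log\det\bG$.
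\end{proof}

\begin{proof}[Proof of Proposition \ref{pc}]
Fix an integer $d>120/y$. Let $\boldsymbol\Pi$ be the block diagonal projection with $\lfloor p/d\rfloor$ blocks $\mathbf 1\mathbf 1^\top/d$ of size $d$, padded with zeros. Take $\mathbf m_j=0$, $\Sig_1=\mathbf I+(d-1)\boldsymbol\Pi$ and $\Sig_n=\mathbf I+(2d-1)\boldsymbol\Pi$. Then $\Delta_n=\lfloor p/d\rfloor\log^22$. The following estimates hold with probability tending to one.

In an eigenbasis of $\boldsymbol\Pi$, the vectors $\Sig_1^{-1/2}\by_j$ have independent normal coordinates. Their variance is $1$, except that $\lfloor p/d\rfloor$ coordinates have variance $2$ after the change. Apply \eqref{gs} to these vectors. For an unchanged row, $F_{i,I}$ is $\chi^2_{|I|-i}$-distributed. For a changed row, it lies stochastically between $\chi^2_{|I|-i}$ and $2\chi^2_{|I|-i}$. By a union bound over all rows and segments, $|\log\{F_{i,I}/(|I|-i)\}|$ is at most $n^{-1/3}$ in the first case and at most $1$ in the second. With \eqref{stir} we obtain, uniformly in $k$,
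\[
\{2\log\Lambda_{n,k}-\mu_{n,k}(3)\}/n\ge-2p/d-o(p).
\]

By Gaussian concentration, $|\by_j-\bar\by|^2=\tr\Sig_j+o(p)$ uniformly in $j$. Since $\tr\Sig_n-\tr\Sig_1=p+O(1)$, we get $\hat\nu(\by)=(1/4+o(1))p^2$. Further, $\hat\tau(\by)\le p\|\hat\Sig_{1:n}\|_{\mathrm{op}}^2=O(p)$. The diagonal entries of $\Sig_1$ and $\Sig_n$ are at most $2$ and $3$, so $\hat\omega\le7p$. Thus $\hat\kappa_n\ge p/30$. Replacing $3$ by $\hat\kappa_n$ adds at least $(y/60-o(1))p$ to the last display, and $y/60>2/d$.
\end{proof}

\appendix
\section{Supplementary Material}

\subsection{Auxiliary results}

We work in the setting of Section \ref{s51} and use the following standard inequalities. For martingale differences $e_i$ and fixed $q\ge2$, Burkholder's inequality gives
\begin{equation}\label{burk}
\Big\|\sum_ie_i\Big\|_q^2\lesssim\sum_i\|e_i\|_q^2 .
\end{equation}
Let $\bb$ have independent entries distributed as $\xi$. Two applications of \eqref{burk} show that
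\begin{equation}\label{quad}
\Big\|\sum_{j\ne l}A_{jl}b_jb_l\Big\|_q^2\lesssim\|\xi\|_q^4\sum_{j\ne l}A_{jl}^2,\qquad\text{and hence}\qquad\operatorname{Var}(\bb^\top\bA\bb)\lesssim\kappa\|\bA\|_F^2 .
\end{equation}
For martingale differences $(e_{i,k})_{k\le n}$ with values in $\R^n$, the $2$-smoothness of $\ell^{\log n}$ \citep{pin} gives
\begin{equation}\label{nem}
\E\max_k\Big|\sum_ie_{i,k}\Big|^2\lesssim\log n\sum_i\E\max_ke_{i,k}^2 .
\end{equation}
Finally, we need the maximal inequality of \cite{mor}. If $q>2$ and $\|\zeta_k-\zeta_l\|_q^2\le v_k-v_l$ for all $k'\le k\le l\le k''$, then $\|\max_{k'\le k\le k''}|\zeta_k-\zeta_{k''}|\|_q^2\le C_q(v_{k'}-v_{k''})$.

\begin{lemma}\label{l1}
Let $\xi$ range over a family of standardized variables with uniformly integrable squares; no density is needed. For every orthogonal projection $\bP$ of rank at least $r$, we have $\PR(|\bP\bb|^2\le r/2)\le Ce^{-cr}$.
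\end{lemma}

In the next three lemmas, $k_1$ is as in Theorem \ref{t4}, $k_1\le k\le l\le n$ and $i\le p$. Put
\[
s_{i,k}=\frac1{k-i}-\frac1k,\qquad u_{i,k}=\frac p{n(k-i)},\qquad u_i=u_{i,k_1}.
\]
Then $s_{i,k}\lesssim u_{i,k}$ and $\sum_iu_i\le L(p/n)^2$. Since $\|\bQ_{i,k}\|_F^2=1/(k-i)$, we also have
\begin{equation}\label{cv}
\E_iV_{i,k}^2=2\sum_{j\ne j'}(\bQ_{i,k})_{jj'}^2=2(s_{i,k}-|\delta_{i,k}|^2).
\end{equation}

\begin{lemma}\label{l2}
We have $\E|\delta_{i,k}|^2\le Ln^{-1/3}u_{i,k}$. If $k-i\gtrsim n$, then $\E|\delta_{i,k}|^2\lesssim\kappa p/n^3$. If $k-i<n^{1/3}$, then $\E\sum_j(\bP_{i,k})_{jj}^2\le Ln^{-1/3}$.
\end{lemma}

\begin{lemma}\label{l3}
$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\PR\big(\min_{i,k}F_{i,k}/(k-i)<\varepsilon\big)=0$.
\end{lemma}

A star denotes the maximum of the absolute value over $k_1\le k\le n$.

\begin{lemma}\label{l4}
\begin{enumerate}[label=(\alph*)]
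\item For $q\in\{3,4\}$, the quantities $\|V_{i,k}\|_q^2$, $\|V_{i,k}-V_{i,l}\|_q^2$ and $\|V_i^*\|_q^2$ are at most $C\|\xi\|_q^4$ times $u_{i,k}$, $u_{i,k}-u_{i,l}$ and $u_i$, respectively.
\item $\E(D_i^*)^2+\E\max_k|\delta_{i,k}|^2\le Ln^{-1/6}u_i$.
\item $\E(U_i^*)^2\lesssim\kappa/n$, $\E(U_i^*)^3=o(1/n)$ and $\E(U_i^*)^4=o(p/n^2)$.
\end{enumerate}
\end{lemma}

The lemmas are proved in Section \ref{sa4}. Lemma \ref{l4}(a), \eqref{burk} and M\'oricz's inequality imply
\begin{equation}\label{osc}
\Big\|\max_{k'\le k\le k''}|N_k-N_{k''}|\Big\|_3^2\lesssim\sum_{i\le p}(u_{i,k'}-u_{i,k''}).
\end{equation}

\subsection{Proof of Theorem \ref{t4} -- the uniform expansion}\label{sa2}

Stirling's formula and the expansion of the harmonic sums give, for $k\ge p+2$,
\begin{equation}\label{stir}
\sum_{i\le p}\Big\{\log\frac{k-i}{k-1}-\frac1{k-i}\Big\}=g(k)-p+O\Big(\frac p{k(k-p)}\Big).
\end{equation}
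Put $T_{i,k}=U_{i,k}+V_{i,k}$. By \eqref{gs} and \eqref{stir}, it suffices to prove the stated bounds for
\[
\sum_i\log(1+T_{i,k}+D_{i,k})-\sum_iT_{i,k}+\frac{(\kappa-1)p}{2k}+\sum_is_{i,k}.
\]
If $1+T+D\ge\varepsilon$, then
\[
|\log(1+T+D)-T-D+T^2/2|\le C_\varepsilon(|T|^3+|TD|+D^2).
\]
Indeed, for $|T|\le1/2$ compare the values of $\log(1+x)-x$ at $T+D$ and at $T$. For $|T|>1/2$ use $|\log(1+x)-x|\le C_\varepsilon x^2$ and $T^2\le2|T|^3$. By Lemma \ref{l3} we may apply this inequality to all $(i,k)$. We now bound the resulting terms with Lemma \ref{l4}.

\emph{Cubic terms.} We have $\sum_i\E(T_i^*)^3\lesssim o(p/n)+\sum_iu_i^{3/2}$. Since $u_i\le1/(k_1-i)$, the last sum is $O(1)$. It is at most $Ln^{-1/4}(p/n)^2$ if $k_1-p\ge\sqrt n$.

\emph{Terms containing $D$.} We have $\sum_i\E(D_i^*)^2\le Ln^{-1/6}(p/n)^2$ and $\sum_i\E(T_i^*)^2\le L$. Hence $\sum_i\E[T_i^*D_i^*+(D_i^*)^2]=o(p/n)$. By \eqref{nem}, also $\max_k|\sum_iD_{i,k}|=\op(p/n)$.

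\emph{The term $U^2$.} The sequence $\sum_i\{k^2U_{i,k}^2-k(\kappa-1)\}$ is a martingale in $k$. Its variance at $k=n$ is at most $pn^4\E U_{1,n}^4=o(p^2n^2)$. Doob's inequality gives $\sum_iU_{i,k}^2=(\kappa-1)p/k+\op(p/n)$, uniformly in $k$.

\emph{The term $UV$.} Since $\E_i[U_{i,k}V_{i,k}]=0$, inequality \eqref{nem} gives
\[
\E\max_k\Big|\sum_iU_{i,k}V_{i,k}\Big|^2\le L\sum_i\|U_i^*\|_4^2\|V_i^*\|_4^2\le L\frac{\sqrt p}n\Big(\frac pn\Big)^2=o(p^2/n^2).
\]

\emph{The term $V^2$.} By \eqref{cv} and Lemma \ref{l4}(b), $\sum_i\E_iV_{i,k}^2=2\sum_is_{i,k}+\op(p/n)$ uniformly in $k$. It remains to bound $\max_k|\sum_i(V_{i,k}^2-\E_iV_{i,k}^2)|$. By \eqref{nem}, the rows with $k_1-i\ge\log^4n$ contribute a term with second moment at most
\[
C\kappa^2\log n\,\Big(\frac pn\Big)^2\sum_{r\ge\log^4n}r^{-2}=o(p^2/n^2).
\]
There are no other rows if $k_1-p\ge\sqrt n$ and $n$ is large. In general, the other rows contribute at most $2\sum\E(V_i^*)^2\lesssim\sum_{r<\log^4n}1/r\lesssim\log\log n$ in expectation. Adding these estimates proves the theorem. \qed

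\subsection{Proof of Theorem \ref{t5} -- convergence of the leading term}\label{sa3}

By \eqref{osc}, the oscillation of $(n/p)N_{\lfloor nt\rfloor}$ on a subinterval of $[t_1,1]$ of length $\eta$ has third moment $O(\eta^{3/2})$ for large $n$. A union bound over $1/\eta$ intervals proves equicontinuity.

For the finite-dimensional distributions we apply the martingale central limit theorem \citep[Corollary 3.1]{HH} to linear combinations. Lyapunov's condition holds, since $(n/p)^3\sum_i\E|V_{i,I}|^3\lesssim p^{-1/2}$. It remains to compute the conditional covariances. Put
\[
\bP=\bP_{i,I},\quad\tilde\bP=\bP_{i,J},\quad r=|I|-i,\quad\tilde r=|J|-i,\quad\theta_i=\tr\bP\tilde\bP,\quad z=\frac{|I\cap J|}{|I||J|}.
\]
With $\bb=\bb_i$ we have $\bP_{i+1,I}=\bP-\bP\bb\bb^\top\bP/F_{i,I}$, and so
\[
\theta_{i+1}=\theta_i-\frac{\bb^\top\bP\tilde\bP\bP\bb}{F_{i,I}}-\frac{\bb^\top\tilde\bP\bP\tilde\bP\bb}{F_{i,J}}+\frac{(\bb^\top\bP\tilde\bP\bb)^2}{F_{i,I}F_{i,J}}.
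\]
The three ratios lie in $[0,1]$. By \eqref{quad}, each quadratic form differs from the trace of its matrix by $O(\sqrt{\kappa n})$ in $L^2$. We use that $|a/b-a'/b'|\le(|a-a'|+|b-b'|)/b'$ whenever $0\le a\le b$ and $b,b'>0$. As $r,\tilde r\asymp n$, it follows that
\[
\theta_{i+1}=\theta_i-\frac{\theta_i}r-\frac{\theta_i}{\tilde r}+\frac{\theta_i^2}{r\tilde r}+e_i,\qquad\E|e_i|\lesssim\sqrt{\kappa/n}.
\]
Hence $\rho_i=\theta_i/(r\tilde r)$ satisfies $0\le\rho_i\lesssim1/n$ and
\[
\rho_{i+1}=\rho_i+\rho_i^2+O(n^{-3}+|e_i|n^{-2}),\qquad\rho_1=z+O(n^{-2}).
\]
The sequence $z/(1-iz)$ satisfies the same relations with $e_i=0$, because $pz\le p/|I|$ stays away from $1$. The discrete Gronwall inequality gives $\E|\rho_i-z/(1-iz)|\lesssim n^{-2}(1+p\sqrt{\kappa/n})=o(p/n^2)$.

Next, $\E_i[V_{i,I}V_{i,J}]=2\rho_i-2\sum_j(\bQ_{i,I})_{jj}(\bQ_{i,J})_{jj}$. The last sum differs from $z$ by at most
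\[
Cn^{-1/2}(|\delta_{i,I}|+|\delta_{i,J}|)+|\delta_{i,I}||\delta_{i,J}|.
\]
By Lemma \ref{l2} this has expectation $O(\sqrt{\kappa p}/n^2)=o(p/n^2)$. With $x=\lim nz$ we conclude that
\[
\frac{n^2}{p^2}\sum_i\E_i[V_{i,I}V_{i,J}]=\frac{n^2}{p^2}\sum_i\frac{2iz^2}{1-iz}+\op(1)\conp\int_0^1\frac{2x^2s}{1-yxs}\,ds=\phi(x).
\]
This proves the theorem. \qed

\subsection{Proofs of Lemmas \ref{l1}--\ref{l4}}\label{sa4}

\begin{proof}[Proof of Lemma \ref{l1}]
We may assume that the rank is $r$. Choose $K$ such that $\PR(|\xi|\le K)\ge0.9$ and $\operatorname{Var}(\xi\mid|\xi|\le K)\ge0.9$ throughout the family, and let $J=\{j:|b_j|\le K\}$. By Hoeffding's inequality, $\sum_{j\in J}P_{jj}\ge0.8r$ outside an event of probability $e^{-r/50}$. Condition on such a $J$ and on $(b_j)_{j\notin J}$. Then $|\bP\bb|$ is a convex $1$-Lipschitz function of independent variables bounded by $K$, with second moment at least $0.72r$. By the inequality of \cite{tal}, it deviates from its median by more than $s$ with probability at most $4e^{-s^2/(16K^2)}$. So the median is at least $\sqrt{0.72r}-CK$, and the claim follows.
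\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Fix $k$, write $r=k-i$, and drop the indices of $\bP_{i,k}$, $F_{i,k}$, $\delta_{i,k}$ and $\bb_i$. The vectors with entries $\pi_j=P_{jj}/r$ and $\omega_j=(\bP\bb)_j^2/F$ are probability vectors. The rank-one update of $\bP$ gives
\[
\delta_{i+1,k}=\delta-\frac{\omega-\pi}{r-1},\qquad\delta_{1,k}=0 .
\]
Let $\mathbf D$ be diagonal with entries $\delta(j)-\langle\delta,\pi\rangle$. Then $\langle\delta,\omega-\pi\rangle=H/F$, where $H=\bb^\top\bP\mathbf D\bP\bb$. We have $\E_iH=\tr\bP\mathbf D=0$ and
\[
\|\bP\mathbf D\bP\|_F^2\le\sum_jP_{jj}\mathbf D_{jj}^2\le\sum_jP_{jj}\delta(j)^2\le|\delta|^2 .
\]
Consequently $\E_i[H/F]=-\E_i[(H/F)(F/r-1)]$. On $\{F\ge r/2\}$ we apply \eqref{quad} and the Cauchy--Schwarz inequality. On the complement we use Lemma \ref{l1} and $|H/F|\le2|\delta|$. This gives $|\E_i[H/F]|\lesssim\kappa|\delta|r^{-3/2}$. The same splitting and $\E_i(\bP\bb)_j^4\lesssim\kappa P_{jj}^2$ give $\E_i|\omega-\pi|^2\lesssim\kappa|\pi|^2+e^{-cr}$, where $|\pi|^2=1/k+|\delta|^2$.

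Put $a_i=\E|\delta_{i,k}|^2$. Since $C\kappa\sqrt{a_i}\,r^{-5/2}\le a_i/(r\log n)+C'\kappa^2r^{-4}\log n$, we obtain
\[
a_{i+1}\le\Big(1+\frac1{r\log n}+\frac{C\kappa}{r^2}\Big)a_i+\frac{C\kappa}{nr^2}+\frac L{r^4}.
\]
The product of the factors in parentheses over $n^{1/3}\le r\le n$ is bounded, and $\sum_{r<r'<k}r'^{-2}\le s_{i,k}$. Therefore
\[
a_i\lesssim s_{i,k}\big(\kappa/n+L/r^2\big)\qquad\text{for }r\ge n^{1/3}.
\]
This proves the second claim, and the first one for $r\ge n^{1/3}$. For $r<n^{1/3}$ put $r'=\lceil n^{1/3}\rceil$. The diagonal entries decrease in $i$, so $\E\sum_jP_{jj}^2\le r'^2(1/k+a_{k-r'})\le Ln^{-1/3}$. In this case $p\asymp n$, and $a_i\le r^{-2}\E\sum_jP_{jj}^2\le Ln^{-1/3}u_{i,k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
At most $r$ pairs with $i\le p<k$ satisfy $k-i=r$. For $\varepsilon\le1/2$, Lemma \ref{l1} shows that the pairs with $k-i\ge r_0$ contribute at most $C\sum_{r\ge r_0}re^{-cr}$. There are at most $r_0^2$ other pairs. For each of them, choose a unit vector $\mathbf v$ in the range of $\bP_{i,k}$, depending only on $\bb_1,\dots,\bb_{i-1}$. Then $F_{i,k}\ge(\mathbf v^\top\bb_i)^2$ and $v_j^2\le(\bP_{i,k})_{jj}$. The Berry--Esseen theorem gives $\PR(F_{i,k}<\varepsilon r_0)\le\sqrt{\varepsilon r_0}+C\E\max_j|v_j|$, and the last term tends to zero by Lemma \ref{l2}. Let $n\to\infty$, then $\varepsilon\to0$, and then $r_0\to\infty$.
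\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
(a) The first bound follows from \eqref{quad} and \eqref{cv}. The third follows from the first two by M\'oricz's inequality. For the second, it suffices by \eqref{quad} to show that the sum of the squared off-diagonal entries of $\bQ_{i,k}-\bQ_{i,l}$ is $O(u_{i,k}-u_{i,l})$ in $L^2$. Since $\bP_{i,k}\bP_{i,l}=\bP_{i,k}$, we have $\|\bQ_{i,k}-\bQ_{i,l}\|_F^2=1/(k-i)-1/(l-i)$. This settles the case $y>0$.

For $y=0$ we first subtract a diagonal matrix. Let $\mathbf J_k$ be diagonal with entries $1\{j\le k\}/k$. Then
\[
\|(\bQ_{i,k}-\mathbf J_k)-(\bQ_{i,l}-\mathbf J_l)\|_F^2=s_{i,k}-s_{i,l}-\frac2k\sum_{k<j\le l}\delta_{i,l}(j).
\]
By exchangeability and Lemma \ref{l2}, $\|\delta_{i,l}(j)\|_2\lesssim\sqrt{\kappa p}/n^2\lesssim p/n^2$. So the right side has $L^2$-norm at most $C(l-k)p/n^3\lesssim u_{i,k}-u_{i,l}$.

(b) We start with an elementary maximal inequality. Let $\eta_j$ be independent and centered with variance at most $\kappa$. Let $c_j(k)$, $k'\le k\le k''$, be deterministic, and put $c_j(k'-1)=0$ and $v_j=\sum_k|c_j(k)-c_j(k-1)|$. Then
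\begin{equation}\label{tv}
\E\max_k\Big|\sum_jc_j(k)\eta_j\Big|^2\le4\kappa\sum_jv_j^2 .
\end{equation}
To see this, let $K_j$ be independent with $\PR(K_j=k)=|c_j(k)-c_j(k-1)|/v_j$, and let $\epsilon_j$ be the sign of the selected increment. Then $c_j(k)=v_j\E[\epsilon_j1\{K_j\le k\}]$. Apply Jensen's inequality, and then Doob's inequality conditionally on the $K_j$.

Put $\vartheta=n^{-1/6}$, and split $[k_1,n]$ into $O(\vartheta^{-1}\log n)$ blocks $[k',k'']$ with $k''-k'\le\vartheta(k'-i)$. On one block take
\[
c_j(k)=(k-i)\delta_{i,k}(j)=1\{j\le k\}\big\{(\bP_{i,k})_{jj}-(1-i/k)\big\}.
\]
Both $(\bP_{i,k})_{jj}$ and $1-i/k$ increase in $k$. So for $j\le k''$,
\[
v_j\le2|c_j(k'\vee j)|+|c_j(k'')|+2(i/k'-i/k'').
\]
By exchangeability, $\E c_j(k)^2=(k-i)^2\E|\delta_{i,k}|^2/k$ for $j\le k$. Lemma \ref{l2} now gives
\[
(k'-i)^{-2}\,\E\sum_jv_j^2\le Ln^{-1/3}u_i+C\vartheta^2p^2/n^3\le Ln^{-1/3}u_i .
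\]
The left side bounds $\E\max|\delta_{i,k}|^2$ over the block. By \eqref{tv}, applied conditionally on $\bb_1,\dots,\bb_{i-1}$, it also bounds $\E\max D_{i,k}^2/(4\kappa)$. Summing over the blocks proves (b).

(c) The inequalities of Doob and Rosenthal give $\E(U_i^*)^q\lesssim(\kappa/n)^{q/2}+n^{1-q}\E\xi^{2q}$ for $q=2,3,4$. Now use \eqref{mom} and $\kappa^2=o(p)$.
\end{proof}

\subsection{Proof of Proposition \ref{pk}}

We assume \eqref{mom}; no density is needed. Let $\bB\succeq0$ be deterministic with $\max_iB_{ii}\lesssim1$ and $\tr\bB^2\lesssim p$. Let $\bw_j=\bB^{1/2}\bx_j$ for $j\le N$, where $N\asymp n$. We first show that
\begin{equation}\label{nutau}
\hat\nu(\bw)-2\hat\tau(\bw)=(\kappa-3)\sum_iB_{ii}^2+\op(p).
\end{equation}

Put $q_j=|\bw_j|^2-\tr\bB$. Then $\nu:=\E q_1^2=2\tr\bB^2+(\kappa-3)\sum_iB_{ii}^2\lesssim\kappa p$. By \eqref{quad} and Rosenthal's inequality, $\E q_1^4\lesssim\kappa^2p^2+p\E\xi^8=o(np^2)$. Hence the sample variance $\breve\nu$ of the $q_j$ equals $\nu+\op(p)$. For $\mathbf C=N^{-1}\sum_j\bw_j\bw_j^\top$ we have
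\[
\tr\mathbf C^2-\frac{(\tr\mathbf C)^2}N=\frac1{N^2}\sum_{j\ne l}(\bw_j^\top\bw_l)^2+\frac{N-1}{N^2}\breve\nu=\tr\bB^2+\op(p).
\]
Here we used that the U-statistic has variance at most $C\E(\bw_1^\top\bw_2)^4/N\lesssim\kappa^2p^2/n$. In particular $\|\mathbf C\|_F^2=\Op(p)$.

We now account for the centering. We have $\hat\Sig_\bw=\frac N{N-1}(\mathbf C-\bar\bw\bar\bw^\top)$ and $|\bar\bw|^2=\Op(p/n)$. Passing from $\mathbf C$ to $\hat\Sig_\bw$ therefore changes the trace and the Frobenius norm by $\Op(p/n)$, and $\hat\tau(\bw)=\tr\bB^2+\op(p)$. The triangle inequality for standard deviations gives
\[
|\hat\nu(\bw)^{1/2}-\breve\nu^{1/2}|^2\le4\bar\bw^\top\hat\Sig_\bw\bar\bw=\Op(p^{3/2}/n).
\]
Thus $\hat\nu(\bw)=\nu+\op(p)$, which proves \eqref{nutau}.

\emph{The estimator $\hat\kappa_n$.} Take $\bB=\Sig_1$. Each coordinate of $\by_1$ has fourth central moment $O(\kappa)$, so its sample variance has mean squared error $O(\kappa/n)$. Under \ref{A3} it follows that $\sum_iB_{ii}^2\asymp p$ and $\hat\omega/\sum_iB_{ii}^2=1+\Op(\sqrt{\kappa/n})$. Now apply \eqref{nutau}. The maximum with $1$ is harmless, as $\kappa\ge1$.

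\emph{The estimator $\tilde\kappa^{(1)}$.} Let $\bS=\bS_{h_1}$ and $r=h_1-p\asymp n$. The estimator depends on the whitened sample only through its centered Gram matrix. So we may apply \eqref{nutau} with $\bB=r\bS^{-1}$, conditionally on the first $h_1$ observations, once the conditions on $\bB$ are verified in probability.

We have $B_{ii}=r/F^{(i)}$, where $F^{(i)}=|\bP^{(i)}_{[h_1]}\bb_i|^2$. By Lemma \ref{l1}, the event $\mathcal E=\{\min_iF^{(i)}\ge r/2\}$ has probability tending to one. On $\mathcal E$ we have $B_{ii}\le2$, and \eqref{quad} gives $\sum_iB_{ii}^2=p\{1+\Op(\sqrt{\kappa/n})\}$.

Let $\bS_{-i}$ be $\bS$ without its $i$th row and column. Let $\boldsymbol\beta_i$ be the slope vector in the regression of row $i$ on the other rows and an intercept. Block inversion gives $(\bB^2)_{ii}=B_{ii}^2(1+|\boldsymbol\beta_i|^2)$. Given the other rows, $|\boldsymbol\beta_i|^2$ has mean $\tr\bS_{-i}^{-1}$, and $\tr\bS_{-i}^{-1}\le\tr\bS^{-1}\le2p/r$ on $\mathcal E$. Hence $\E[1_{\mathcal E}\tr\bB^2]\lesssim p$. Now \eqref{nutau} yields $\tilde\kappa^{(1)}=\kappa+\op(1)$. The same proof applies to $\tilde\kappa^{(2)}$. \qed

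\end{document}
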